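\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Exact long-time relaxation of the parallel dynamics of Ising chains with random bonds and random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behaviour of the synchronous dynamics of Ising chains with bounded random bonds and random fields. For a large class of disorder distributions, which includes Gaussian fields, we prove that the averaged connected correlation and response at lag $\tau$ equal $(\tanh 2\beta J)^{\tau}e^{-(1+o(1))\Lambda(\tau)}$, where $J$ is the largest bond strength and $\Lambda$ is an explicit Lifshitz term. This holds at every positive temperature, uniformly in the waiting time. The method is a recursion along the chain, which takes the place of the linear equations of motion that exist only in zero field. For binary bonds and binary fields weaker than $2J/3$ it gives the exact low-temperature asymptotics of the decay rate.
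\end{abstract}

\section{Introduction}

In zero field the average spins of a kinetic Ising chain obey closed linear equations \cite{Glauber}, even if the bonds are random. Relaxation is then a one-particle problem in a random medium, governed at long times by rare regions as in \cite{DV}. In this way Dhar and Barma \cite{DB} found exponential decay with corrections of order $t^{1/3}$ or $t^{1/3}(\log t)^{2/3}$ in the exponent; rigorous zero-field results are in \cite{Zhizhina,SZ}. An external field destroys the closure, and much less is known. Coolen and Takeda \cite{CT} derived a transfer operator equation for the parallel dynamics with random bonds and random fields, which also follows from the cavity method \cite{NB}. Its size grows exponentially with time. They solved it numerically for ten time steps and left the long-time solution open. Matrix product approximations \cite{BDF} extend the numerical range, and the renormalisation group of \cite{FLM} describes the intermediate coarsening window at low temperature. General mixing theory \cite{HS89,Zeg,CP} gives fast decay, but not its rate.

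In this paper we find the exact exponential rate and the exact leading correction in the presence of random fields, for the correlation and response functions of \cite{CT}. To our knowledge neither was known. The main step is to show that, in arbitrary fields, a mode can be nearly as slow as the slowest mode of the pure chain only if there is a nearly pure segment of a definite length. Along the way we prove the spectral assumptions made in \cite{CT}.

\section{Model definitions}

The spins $\sigma_i=\pm1$, $i\in\mathbb Z$, feel local fields $h_i(\sigma)=J_i\sigma_{i-1}+J_{i+1}\sigma_{i+1}+\theta_i$. They are updated simultaneously, by the rule
\begin{equation}
\sigma_i(t+1)=1\quad\Longleftrightarrow\quad U_{i,t}\le\tfrac12\big[1+\tanh\beta h_i(\sigma(t))\big],
\label{dyn}
\end{equation}
with independent $U_{i,t}$ uniform on $[0,1]$ and $0<\beta=1/T<\infty$. Information travels one site per step, so this is the $N\to\infty$ limit of the ring in \cite{CT}. The initial spins are independent with mean $m_0\in(-1,1)$. The pairs $(J_i,\theta_i)$ are independent with law $\tilde P$, and we assume $0<J=\operatorname{ess\,sup}|J_i|<\infty$. Brackets denote averages over the process and overbars averages over the disorder. We put
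\begin{equation}
K=\beta J,\qquad \gamma=\tanh 2K,\qquad r_*=\tanh K,\qquad \chi=\cosh 2K .
\end{equation}
The symbols $c,c'$ denote positive constants that may change from line to line. They never depend on times, chain lengths or the realisation of the disorder.

Let $\tilde C_{jj}(t,t')=\langle\sigma_j(t)\sigma_j(t')\rangle-\langle\sigma_j(t)\rangle\langle\sigma_j(t')\rangle$, and let $G_{jj}(t,t')$ be the derivative of $\langle\sigma_j(t)\rangle$ with respect to a field added to $h_j$ at time $t'$. We write
\begin{equation}
Y_j=\tilde C_{jj}(t+\tau,t)\quad\text{or}\quad Y_j=G_{jj}(t+\tau+1,t),\qquad Y=\overline{Y_j}.
\end{equation}
The two space-time sublattices evolve independently, so $Y=0$ for odd $\tau$. From now on $\tau$ is even. For $t=0$ and $m_0=0$ the first choice is the overlap with the initial state that is plotted in \cite{CT}.

The distance of a site from the pure chain, and the cost of making it small, are measured by
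\begin{equation}
\Delta_i=\theta_i^2+J-|J_i|,\qquad H(x)=-\log\Prob(\Delta_i\le x).
\end{equation}
Suppose that $H(x)$ is finite for all $x>0$, that $H(0^+)>0$, and that $H(ax)/H(x)\to1$ as $x\to0$ for every $a>0$. Our main result is that then, as $\tau\to\infty$ and uniformly in $t\ge0$,
\begin{equation}
\boxed{\ \log Y=\tau\log\gamma-(1+o(1))\Lambda(\tau),\qquad
\Lambda(\tau)=\min_{L\in\mathbb N}\Big[\frac{\pi^2\tau}{2L^2}+L\,H(L^{-2})\Big].\ }
\label{main}
\end{equation}
Under these conditions $\Lambda$ and the minimising $L$ are both $\tau^{1/3+o(1)}$. Two cases are
\begin{align}
\Prob(\Delta_i=0)=q\in(0,1):&\quad \Lambda\sim\tfrac32(\pi\log(1/q))^{2/3}\,\tau^{1/3},\\
\Prob(\Delta_i\le x)=x^{\kappa+o(1)},\ \kappa>0:&\quad \Lambda\sim\tfrac32(2\pi\kappa/3)^{2/3}\,\tau^{1/3}(\log\tau)^{2/3}.
\label{power}
\end{align}
Gaussian fields of any mean and variance give $\kappa=\frac12$ with $\pm J$ bonds, and $\kappa=\frac32$ with independent uniform bonds. Without any condition on $H$ we shall also prove
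\begin{equation}
\begin{array}{ll}
\lim_{\tau\to\infty}\tau^{-1}\log Y=\log\gamma&\text{if $H(x)<\infty$ for all $x>0$},\\[1mm]
\limsup_{\tau\to\infty}\tau^{-1}\log Y<\log\gamma&\text{otherwise}.
\end{array}
\label{dich}
\end{equation}

\section{Spectral properties of the transfer operator}

We first settle the finite-time problem. For independent bonds and fields the order parameter of \cite{CT} is an eigenfunction of
\begin{equation}
(\cM\phi)(\bs,\bh)=\sum_{\bs'}\int\!d\bh'\,\phi(\bs',\bh')\int\!d\tilde P(J',\theta)\,
\delta[\bh-J'\bs']\,P[\bs'|\bh'+\theta\mathbf u+J'\bs].
\end{equation}
Here bold symbols are paths up to a time $t_m$, $\mathbf u=(1,\dots,1)$, and $P[\bs|\bh]$ is the law of one spin in the field path $\bh$. It is assumed in \cite{CT} that the eigenvalue $1$ is isolated and simple.

Write $\phi(\bs,\bh)\,d\bh=\hat\phi(\bs,\bh)\,\nu(d\bh)$ with $\nu$ a finite positive measure. Iteration gives
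\begin{equation}
(\cM^\ell\phi)(\bs,\bh)=\int\!\nu(d\bh')\ \overline{\big\langle\delta[\bh-J_1\bs_1]\,\hat\phi(\bs_\ell,\bh')\big\rangle}.
\end{equation}
The averages refer to a chain of $\ell$ spins, driven at one end by the imposed spin path $\bs$ and at the other by the field path $\bh'$. If $\ell\ge2t_m+3$, the two factors depend on disjoint sets of bonds, fields, initial spins and noise variables, and each sees only its own end of the chain. The average therefore factorises, into factors that do not depend on $\ell$. Hence $\cM^{\ell+1}=\cM^\ell$, and $\cM^\ell$ is a rank-one projection onto $\phi_*=\overline{\langle\delta[\bh-J_1\bs_1]\rangle}$.

So the eigenvalue $1$ is simple, its eigenfunction is the causal one, and the rest of the spectrum is contained in $\{0\}$. The same light cone mechanism is familiar from quantum circuits \cite{LSA,Bertini}. It justifies the single-site equations of \cite{CT}. It also shows that the formula $1/\xi(t)=-\log\lambda_2(t)$ proposed there can only give $\xi(t)=0$. The eigenvalues of $\cM$ thus carry no information on long times, and we must look elsewhere.

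\section{Reduction to an equilibrium eigenvalue}

\subsection{Observables and the evolution operator}

Fix the disorder. A transformation $\sigma_i\to\pm\sigma_i$ makes all bonds non-negative without changing $\Delta_i$ or $Y_j$, and we work in this gauge. Let $Wf(\sigma)$ be the mean of $f$ after one step from $\sigma$. By (\ref{dyn}), $\sigma(t)$ is an increasing function of $\sigma(0)$ and of the $-U_{i,t'}$, and $W$ maps increasing functions to increasing functions. Put
\[
\psi_{j,\tau}=W^\tau\sigma_j,\qquad \nabla_jf=\tfrac12\big[f|_{\sigma_j=1}-f|_{\sigma_j=-1}\big].
\]
Differentiating one update, and conditioning on $\sigma(t-1)$, give respectively
\begin{align}
G_{jj}(t+\tau+1,t)&=\beta\big\langle\cosh^{-2}[\beta h_j(\sigma(t))]\ \nabla_j\psi_{j,\tau}(\sigma(t+1))\big\rangle,\label{G}\\
\tilde C_{jj}(t+\tau,t)&=T\,G_{jj}(t+\tau,t-1)+\Cov\big[\psi_{j,1}(\sigma(t-1)),\psi_{j,\tau+1}(\sigma(t-1))\big].\label{C}
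\end{align}
The last covariance is non-negative by Harris' inequality \cite{Harris}. At $t=0$ we have instead $\tilde C_{jj}=(1-m_0^2)\langle\nabla_j\psi_{j,\tau}\rangle$. For any fixed $\Theta$ and all $t$, it follows that
\begin{equation}
0\le Y_j\le c'\big(\max\psi_{j,\tau}-\min\psi_{j,\tau}\big),\qquad
Y_j\ge c\min_\sigma\nabla_j\psi_{j,\tau}\quad\text{if }|\theta_j|\le\Theta .
\label{sandwich}
\end{equation}
These bounds no longer involve the waiting time. For $|j|\le\tau$ they may be evaluated on the open chain $\{-2\tau,\dots,2\tau\}$, which has $n=4\tau+1$ sites.

On an open chain let $\mu\propto\exp\beta[\sum_iJ_i\sigma_{i-1}\sigma_i+\sum_i\theta_i\sigma_i]$ be the ordinary Gibbs measure. The operator $W$ is self-adjoint with respect to the Peretto measure $p$ \cite{Peretto}, which is the product of the marginals of $\mu$ on the even and on the odd spins. If $f$ depends on the even spins and $g$ on the odd spins, then $W(fg)=\mu(f|\text{odd})\,\mu(g|\text{even})$. The norm of $W$ on functions with zero mean is therefore
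\begin{equation}
\rho=\sup_{f,g}\ \cB/\cN,\qquad \cB=2\Cov_\mu(f,g),\qquad \cN=\Var_\mu f+\Var_\mu g .
\label{rho}
\end{equation}
We shall repeatedly use that the cavity map $u\mapsto\artanh(\tanh K'\tanh u)$, for $0\le K'\le K$, is odd, is bounded by $K$, and has Lipschitz constant at most $r_*$.

\subsection{Loss of memory of the initial state}

We show that there is a time $t_0\le c'\log n$, independent of the fields, such that
\begin{equation}
\max_{\sigma,\sigma'}\Big|\frac{W^t(\sigma,\sigma')}{p(\sigma')}-1\Big|\le e^2\rho^{\,t-t_0}\qquad(t\ge t_0).
\label{mix}
\end{equation}
As in \cite{HS89} the route is hypercontractivity. The input is the even/odd entropy inequality of Caputo and Parisi \cite{CP}. We need it uniformly in unbounded fields, so we give a direct proof for chains.

Take any open Ising chain with couplings at most $K$ in modulus, with sublattices $X$ and $X'$. For a law $\nu$ of its spins, let $D$ be the relative entropy with respect to the Gibbs measure, and $D_S$ that of the marginals on a set $S$. The inequality is
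\begin{equation}
D_X+D_{X'}\le(2-\delta)D,\qquad\text{that is}\qquad \delta D\le(D-D_X)+(D-D_{X'}),
\label{ent}
\end{equation}
with $\delta>0$ depending only on $K$. We use two standard facts.
\begin{itemize}
\item[(a)] If the Gibbs measure has a density relative to a product measure whose maximum is at most $e^a$ times its minimum, then (\ref{ent}) holds with $\delta=e^{-a}$. This is the perturbation argument of \cite{HS87}. One has $\delta=1$ for product measures, and each of $D$, $D-D_X$, $D-D_{X'}$ is an infimum over $b$ of averages of $f\log(f/b)-f+b\ge0$, with $f$ the density of $\nu$.
\item[(b)] If (\ref{ent}) holds in each of several independent blocks, it holds for their union with the same $\delta$. This is the tensorisation lemma of \cite{CP}.
\end{itemize}

Suppose first that all couplings $K'$ obey $e^{-2|K'|}\ge\frac34$. Let $D_i$ and $D_i'$ be the mean relative entropies of $\sigma_i$, given all spins up to site $i-1$ and up to site $i-2$ respectively. The chain rule gives $D=\sum_iD_i$, and together with convexity it gives $D_X+D_{X'}\le\sum_iD_i'$. Applying (a) to the conditional law of $(\sigma_{i-1},\sigma_i)$ yields $D_{i-1}+D_i'\le\frac54(D_{i-1}+D_i)$. Summation proves (\ref{ent}) with $\delta=\frac12$.

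In general, the spins at multiples of $\ell$ form a chain with couplings at most $Kr_*^{\ell-1}$. We choose $\ell$ so that the previous case applies to it. If $S,S'$ are its sublattices, then $D_S+D_{S'}\le\frac32D$, so $\frac12D\le(D-D_S)+(D-D_{S'})$. Given $S$, the other spins form independent blocks of fewer than $2\ell$ sites. By (a) and (b),
\[
e^{-4K\ell}(D-D_S)\le(D-D_{S\cup X})+(D-D_{S\cup X'})\le(D-D_X)+(D-D_{X'}).
\]
The same holds for $S'$. This proves (\ref{ent}) with $\delta=\frac14e^{-4K\ell}$.

The two-time law $p(\sigma)W(\sigma,\sigma')$ consists of two independent copies of $\mu$. Joined end to end by a zero bond, they form one chain whose sublattices are $\sigma$ and $\sigma'$. We apply (\ref{ent}) to this chain, with $\nu$ tilted by $f(\sigma)g(\sigma')$ for positive $f,g$. With $\alpha=2-\delta$, the Gibbs variational principle gives, as in \cite{CCE},
\[
\log\langle f\,Wg\rangle_p=\nu(\log f)+\nu(\log g)-D\le\log\|f\|_\alpha+\log\|g\|_\alpha .
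\]
So $W$ is a contraction from $L^\alpha(p)$ to $L^{\alpha/(\alpha-1)}(p)$. Since $|Wf|^{q/\alpha}\le W|f|^{q/\alpha}$, it is also one from $L^q$ to $L^{q/(\alpha-1)}$ for all $q\ge\alpha$.

After $k=O(\log n)$ steps we thus have $\|W^kf\|_q\le\|f\|_2$ with $q\ge12Kn$. The two-time law is within a factor $e^{\pm4Kn}$ of a product measure, so $W(\sigma,\sigma')\le e^{12Kn}p(\sigma')$. Therefore $\|W^{k+1}\|_{2\to\infty}\le e$, and by self-adjointness $\|W^{k+1}\|_{1\to2}\le e$. Inserting the remaining steps between these two factors gives (\ref{mix}) with $t_0=2k+2$.

\section{The slowest mode of a chain in a field}

\subsection{A recursion along the chain}

In this section the sites are labelled $1,\dots,n$. We put $K_i=\beta J_i$ and $K_1=0$, and $\E$ denotes the average over $\mu$. Under $\mu$ the spins form a Markov chain, with
\begin{equation}
\begin{aligned}
m_i(s)&=\E[\sigma_i|\sigma_{i-1}=s]=\tanh(u_i+sK_i),\\
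u_i&=\beta\theta_i+\artanh(\tanh K_{i+1}\tanh u_{i+1}),\qquad u_n=\beta\theta_n .
\end{aligned}
\label{cav}
\end{equation}
The innovation $z_i=\sigma_i-m_i(\sigma_{i-1})$ has conditional variance $v_i=1-m_i(\sigma_{i-1})^2$. With $r_i=\frac12[m_i(1)-m_i(-1)]\in[0,r_*]$ we have $\sigma_i-\E[\sigma_i|\sigma_{i-2}]=z_i+r_iz_{i-1}$.

Each sublattice is itself a Markov chain. A martingale decomposition, in the spirit of \cite{LY}, therefore writes every $f$ and $g$ in (\ref{rho}) as
\begin{equation}
f-\E f=\sum_{i\ \rm even}d_i(z_i+r_iz_{i-1}),\qquad g-\E g=\sum_{i\ \rm odd}d_i(z_i+r_iz_{i-1}),
\label{mart}
\end{equation}
where $d_i$ is a function of $\sigma_{i-2},\sigma_{i-4},\dots$ Conversely, any such $d_i$ define a pair $f,g$. Put $x_i=r_id_i$, so that $x_1=0$, and set $x_{n+1}=0$. The coefficient of $z_i$ is $d_i$ in one of the two functions and $x_{i+1}$ in the other. Both are determined by the spins to the left of $i$, so
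\begin{equation}
\cN=\sum_i\E\big[v_i(d_i^2+x_{i+1}^2)\big],\qquad \cB=2\sum_i\E\big[v_i\,d_i\,x_{i+1}\big].
\label{forms}
\end{equation}
The many-body problem has become tridiagonal, and we can complete squares one site at a time. For $\lambda,B>0$,
\begin{equation}
v(\lambda d^2+\lambda x^2-2dx)+Bx^2\ \ge\ v\Big[\lambda-\frac{v}{\lambda v+B}\Big]d^2 .
\label{square}
\end{equation}
We therefore define, with $v$ and $r$ computed from $(s,u,K')$ as above,
\begin{equation}
F_\lambda(B;s,u,K')=\frac{v}{r^2}\Big[\lambda-\frac{v}{\lambda v+B}\Big].
\end{equation}
If $r=0$ and the bracket is positive, we set $F_\lambda=\infty$.

Suppose that positive functions $A_1,\dots,A_{n+1}$ on $\{-1,1\}$ satisfy
\begin{equation}
A_i(s)\le F_\lambda\big(\E[A_{i+1}(\sigma_i)|\sigma_{i-1}=s];\,s,u_i,K_i\big)\qquad\text{for all }i,s.
\label{rec}
\end{equation}
Since $x_{i+1}$ does not depend on $\sigma_i$, (\ref{forms}) and (\ref{square}) give
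\[
\lambda\cN-\cB\ \ge\ \sum_i\E\big[A_i(\sigma_{i-1})x_i^2-A_{i+1}(\sigma_i)x_{i+1}^2\big]=0 .
\]
Hence (\ref{rec}) implies $\rho\le\lambda$.

\subsection{The pure fixed point in arbitrary fields}

For the pure chain and $\lambda=\gamma$ the recursion has the fixed point $A_*=4/\sinh4K$. To see the effect of a field, take $K'=K$ and put $Q_\pm=\cosh2(u\pm sK)$. Then
\[
\frac{v}{r^2}=\frac{2(1+Q_-)}{\sinh^22K},\qquad
\gamma-\frac{v}{\gamma v+A_*}=\frac{\gamma\,Q_+}{\chi^2+Q_+},\qquad
Q_+Q_-=\chi^2+\sinh^22u .
\]
Multiplying the first two expressions gives the identity
\begin{equation}
F_\gamma(A_*;s,u,K)=A_*\Big[1+\frac{\sinh^22u}{\chi^2+\cosh2(u+sK)}\Big].
\label{ident}
\end{equation}

Next let $K'=K-k$, and vary $K'$ at fixed $\varphi=u+sK'$. This keeps $v$ fixed, while $r=\sinh2K'/[2\cosh\varphi\cosh(\varphi-2sK')]$ obeys $\partial\log r/\partial K'\ge2(\coth2K-1)$. Thus
\[
F_\gamma(A_*;s,u,K-k)\ge e^{4k(\coth2K-1)}F_\gamma(A_*;s,u-sk,K).
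\]
With (\ref{ident}) this gives, for all $s$, $u$ and $0\le k\le K$,
\begin{equation}
F_\gamma(A_*;s,u,K-k)\ge A_*(1+cw),\qquad w=\min\{1,\,u^2+k\}.
\label{gain}
\end{equation}
In particular $A_i\equiv A_*$ satisfies (\ref{rec}), so that always
\begin{equation}
\rho\le\gamma .
\label{rhogamma}
\end{equation}
At $(\lambda,B)=(\gamma,A_*)$ the bracket in $F_\lambda$ is at least $\gamma/(\chi^2+1)$, and its derivatives are bounded near this point. So $\log F_\lambda$ is Lipschitz in $(\lambda,B)$ there, uniformly in $s,u,K'$.

\subsection{Slow modes need nearly pure segments}

We now prove the estimate that fixes the constant in (\ref{main}). For each $\eta\in(0,\frac12)$ there is a $c_\eta$ such that, for all sufficiently large $L$ and every chain,
\begin{equation}
\rho>\gamma\Big(1-\frac{\pi^2}{2L^2}\Big)\ \Longrightarrow\
\sum_{i\in I}\Delta_i\le\frac{c_\eta}{L}\ \text{ for some interval $I$ of $\lceil(1-\eta)L\rceil$ sites}.
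\label{stab}
\end{equation}
The argument follows the passage of a Riccati variable, as in one-particle problems \cite{FL}. Here the variable has a second, spin-dependent component, which must be shown to be harmless.

Put $\epsilon=\pi/(\sqrt2L)$, $\lambda=\gamma(1-\epsilon^2)$ and $\Psi_s=F_\lambda(A_*(1+y);s,u,K-k)/A_*-1$. This is a smooth function of $(y,\epsilon^2,u,k)$ near the origin, invariant under $(s,u)\to(-s,-u)$. At $u=k=0$ we have $v=1-r_*^2$ and $\gamma v+A_*=v/r_*$. Taylor expansion then gives
\begin{equation}
\Psi_s=\omega_s+(1+a_0su)\,y-\frac{y^2}{\chi}-2\chi\epsilon^2
+O\big(w|y|+(\sqrt w+|y|+\epsilon)(y^2+\epsilon^2)\big).
\label{taylor}
\end{equation}
Here $a_0$ is a constant, and $\omega_s(u,k)$ is the value at $y=\epsilon=0$. By (\ref{gain}), $\omega_s\ge cw$. By (\ref{ident}), $\omega_s$ has no term linear in $u$, so symmetry gives $\omega_1-\omega_{-1}=O(|u|w)$.

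Choose $R\ge1$ with $2\arctan(R/\sqrt2\chi)\ge(1-\eta/2)\pi$. We then choose constants $R_1$ and $R_2$, in that order, and finally take $\epsilon$ small. We construct $A_i(s)=A_*(1+a_i+b_is)$ from right to left, starting from $(a_{n+1},b_{n+1})=(R\epsilon,0)$ and maintaining
\begin{equation}
|a_i|\le R\epsilon,\qquad |b_i|\le R_2\epsilon^{3/2}.
\label{box}
\end{equation}
Write $(a,b)=(a_{i+1},b_{i+1})$. The argument of $F_\lambda$ in (\ref{rec}) corresponds to $y=a+b\,m_i(s)$, so $|y|\le2R\epsilon$. Let $w_i$ be the value of $w$ at $(u_i,K-K_i)$. There are two cases.

If $w_i\ge R_1\epsilon$, we reset $(a_i,b_i)=(R\epsilon,0)$. By (\ref{gain}) and the Lipschitz property, $F_\lambda\ge A_*(1+cw_i)(1-c'R\epsilon)$. So (\ref{rec}) holds if $R_1$ is large enough.

If $w_i<R_1\epsilon$, we define $a',b'$ by $a'+b's=\Psi_s$ for $s=\pm1$, and put $a_i=\min\{a',R\epsilon\}$ and $b_i=b'$. Again (\ref{rec}) holds. Now $y=a+r_*bs+O(|b|\sqrt{w_i})$ and $u_i=O(\epsilon^{1/2})$. The part of (\ref{taylor}) that is odd in $s$ gives
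\[
|b'|\le r_*|b|+c'\epsilon^{3/2}.
\]
Terms involving $R_2$ are of order $\epsilon^2$, so $c'$ can be taken independent of $R_2$. The choice $R_2=c'/(1-r_*)$ preserves the bound on $b$. In the even part, $b$ enters through terms $O(b^2+|b|\sqrt{w_i})=O(\epsilon^{5/2}+\epsilon^{1/2}w_i)$. The second of these is absorbed by $\omega_s\ge cw_i$, which leaves
\begin{equation}
a'\ \ge\ a-\frac{a^2}{\chi}-2\chi\epsilon^2+cw_i-c'\epsilon^{5/2}.
\label{ricc}
\end{equation}

The only way for (\ref{box}) to fail is that some $a_i$ drops below $-R\epsilon$. If this never happens, (\ref{rec}) gives $\rho\le\lambda$. So assume $\rho>\lambda$, and consider the steps from the last visit to $R\epsilon$ up to the first drop below $-R\epsilon$. All of them have $a_i=a'$.

By (\ref{ricc}), each such step lowers the angle $\arctan(a/\sqrt2\chi\epsilon)$ by at most $\sqrt2\epsilon\,(1+O(\epsilon^{1/2}))$. The total decrease is at least $(1-\eta/2)\pi$. For large $L$ there are therefore at least $\lceil(1-\eta)L\rceil+1$ steps. We sum (\ref{ricc}) over the first $\lceil(1-\eta)L\rceil+1$ of them. The net change of $a$ is not positive, so $\sum_iw_i\le c'L\epsilon^2$. Finally $\beta|\theta_i|\le|u_i|+|u_{i+1}|$ by (\ref{cav}), and dropping the rightmost site gives (\ref{stab}).

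\section{Calculation of observables}

\subsection{Upper bound}

By (\ref{sandwich}) and (\ref{mix}) we have $Y\le c'\,\overline{\rho^{\tau'}}$, where $\tau'=\tau-t_0=\tau-O(\log\tau)$. With (\ref{rhogamma}) this gives $\limsup\tau^{-1}\log Y\le\log\gamma$. If $H(x)=\infty$ for some $x>0$, the conclusion of (\ref{stab}) is impossible for a large fixed $L$. This proves the second line of (\ref{dich}).

Now let $H$ satisfy the conditions for (\ref{main}). In the interval of (\ref{stab}), all but at most $\eta L$ sites have $\Delta_i\le c_\eta/(\eta L^2)$. Summing over the positions of the interval and of the exceptional sites gives
\[
\Prob\Big[\rho>\gamma\Big(1-\frac{\pi^2}{2L^2}\Big)\Big]\le n\,(e/\eta)^{\eta L}\,e^{-(1-2\eta)L\,H(c_\eta/\eta L^2)} .
\]
The probability is zero for $L>2n$. Fix $\eta'>0$. Since $H(0^+)>0$ and $H$ varies slowly, we can choose $\eta$ and then $L_0$ so that the bound is at most $n\,e^{-(1-\eta')LH(L^{-2})}$ for all $L\ge L_0$. Splitting the range of $\rho$ at consecutive integers $L$ gives
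\begin{equation}
\overline{\rho^{\tau'}}\le\gamma^{\tau'}\Big[e^{-\pi^2\tau'/2L_0^2}+n\sum_{L=L_0}^{2n}\exp\Big(-\frac{\pi^2\tau'}{2(L+1)^2}-(1-\eta')LH(L^{-2})\Big)\Big].
\label{sum}
\end{equation}
If $L_0$ and $\tau$ are large, each term of the sum is at most $e^{-(1-\eta')\Lambda(\tau)}$. The first term and all powers of $\tau$ are negligible, because $\Lambda=\tau^{1/3+o(1)}$. This is the upper bound in (\ref{main}).

\subsection{From a slow trial function to the observables}

Consider a realisation that has a pair $f,g$ with $\cB/\cN\ge\lambda>0$ and $\cN\ge c$. Suppose that $\Phi=f+g$ depends only on the spins in an interval $I\subset[-\tau,\tau]$, and that $|\nabla_j\Phi|\le c'$. Let $t_1=O(\log\tau)$ be an even time at which the right-hand side of (\ref{mix}) is at most $\frac12$, which exists by (\ref{rhogamma}). Suppose also that $|\theta_i|\le\Theta$ and $J_i\ge J/2$ within distance $t_1+1$ of $I$. We claim that
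\begin{equation}
\sum_{j\in I}Y_j\ge\lambda^\tau e^{-c'\log^2\tau}.
\label{low}
\end{equation}

We start in equilibrium. Under $p$ the function $\Phi$ has variance $\cN$, and its covariance with $W\Phi$ is $\cB$. Jensen's inequality for its spectral measure gives $\Var_p(W^{\tau/2}\Phi)\ge c\lambda^\tau$.

Put $\Sigma=c'\sum_{j\in I}\sigma_j$. The functions $W^{\tau/2}(\Sigma\pm\Phi)$ are both increasing, and $p$ inherits positive correlations from $\mu$ \cite{FKG}. Their covariance is therefore non-negative, a comparison that goes back to \cite{Newman}. With $C_j(\tau)=\Var_p(W^{\tau/2}\sigma_j)$ we obtain
\[
c\lambda^\tau\le\Var_p(W^{\tau/2}\Phi)\le\Var_p(W^{\tau/2}\Sigma)\le c'|I|\sum_{j\in I}C_j(\tau).
\]
In the stationary state, (\ref{G}) and (\ref{C}) give $C_j(\tau)-C_j(\tau+2)\le\langle\nabla_j\psi_{j,\tau}\rangle_p$. By (\ref{rhogamma}), $C_j(\tau+2)\le\gamma^2C_j(\tau)$. Hence
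\begin{equation}
\sum_{j\in I}\langle\nabla_j\psi_{j,\tau}\rangle_p\ge c\lambda^\tau/|I| .
\label{eqlow}
\end{equation}
This holds on the same chain for every even lag, in particular for $\tau-t_1$.

To leave equilibrium, start two copies $\sigma^\pm$ from an arbitrary state with $\sigma_j=\pm1$, and use the same noise for both. They stay ordered. Outside the cone $|i-j|\le t'$ they agree at time $t'$, and they do not depend on the noise inside the cone.

Condition on the noise outside the cone. Inside it, up to time $t_1$, we can force the copies to differ along the path $j,j+1,j,\dots,j$ and to take prescribed common values at all other points. Each update has probability at least $c$ of doing so. Thus every choice of the other spins in the cone at time $t_1$ occurs, with a single discrepancy at $j$, with probability at least $c^{(t_1+1)^2}$. Since $\psi_{j,\tau-t_1}$ is increasing, all other outcomes contribute non-negatively, and
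\[
\nabla_j\psi_{j,\tau}(\sigma)\ge c^{(t_1+1)^2}\big\langle\nabla_j\psi_{j,\tau-t_1}(\sigma^-(t_1))\big\rangle
\ge\tfrac12c^{(t_1+1)^2}\langle\nabla_j\psi_{j,\tau-t_1}\rangle_p .
\]
The last step uses (\ref{mix}). Together with (\ref{sandwich}) and (\ref{eqlow}) this proves (\ref{low}).

Every $Y_j$ is non-negative and has mean $Y$. So if our suppositions hold on a disorder event $\mathcal G$, then
\begin{equation}
Y\ge\Prob(\mathcal G)\,\lambda^\tau e^{-c'\log^2\tau}.
\label{lowav}
\end{equation}

\subsection{Lower bound}

Fix a small $\eta$, and let $\mathcal G$ be the event that $\Delta_i\le\eta/L^2$ for $-\ell\le i\le L+\ell$. Here $\ell$ is a sufficiently large multiple of $\log\tau$. By (\ref{cav}), $|u_i|\le\beta|\theta_i|+r_*|u_{i+1}|$, and the field received from outside this segment is at most $K$. Also $|\E\sigma_i|\le|u_i|+r_*|\E\sigma_{i-1}|$. Hence $u_i$ and $\E\sigma_i$ are $O(\sqrt\eta/L)$ for $-1\le i\le L+1$.

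The coefficient $r_i$ is even in $u_i$, and the term of $v_i$ that is linear in $u_i$ is proportional to $u_i\sigma_{i-1}$. Therefore
\[
r_i=r_*+O(\eta/L^2),\qquad \E v_i=1-r_*^2+O(\eta/L^2).
\]
In (\ref{mart}) we take the constants $d_i=\sin(\pi i/L)$ for $0\le i\le L$, and $d_i=0$ elsewhere. Since $2r_*/(1+r_*^2)=\gamma$, equation (\ref{forms}) gives
\begin{equation}
\cB/\cN=\gamma\cos(\pi/L)\,\big[1+O(\eta/L^2)\big].
\label{trial}
\end{equation}
So (\ref{lowav}) applies with $I=\{-1,\dots,L\}$, and
\[
\log Y\ge\tau\log\gamma-\frac{\pi^2\tau}{2L^2}\big[1+O(\eta+L^{-2})\big]-(L+2\ell+1)H(\eta/L^2)-c'\log^2\tau .
\]
Taking $\tau\to\infty$ at fixed $L$, and then $L\to\infty$, proves the first line of (\ref{dich}). Taking for $L$ the minimiser in $\Lambda(\tau)$, and letting $\eta\to0$ at the end, completes the proof of (\ref{main}).

\section{Binary bonds and binary random fields}

The example worked out in \cite{CT} has $|J_i|=J$ and independent fields $\pm\theta_0$ with equal probabilities, $\theta_0>0$. It falls under the second line of (\ref{dich}), since no segment is nearly pure. Segments in which the fields alternate in sign nevertheless turn out to be almost as slow.

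Let $\mathcal G$ be the event that the gauge-transformed fields equal $(-1)^i\theta_0$ for $-\ell\le i\le L+\ell$, with $\ell$ as before. It has probability $2^{-(L+2\ell+1)}$. On $\mathcal G$, as $\ell\to\infty$, the cavity fields in $[-1,L+1]$ tend to $(-1)^iu$, where
\[
u+\artanh(r_*\tanh u)=\beta\theta_0 .
\]
The staggered spins $\zeta_i=(-1)^i\sigma_i$ there tend to a stationary Markov chain. It stays in the state $\pm1$ with probability $p_\pm=(1+e^{2K\mp2u})^{-1}$. We then have $r_i=r=1-p_+-p_-$, and $v_i=4p_\pm(1-p_\pm)$ when $\zeta_{i-1}=\pm1$.

We use a nonlinear trial function. For $1\le i\le L$ take $d_i=1$ if $\zeta_{i-2}=1$ and $d_i=r$ if $\zeta_{i-2}=-1$, and take $d_i=0$ elsewhere. The values $(-,+)$, $(+,-)$, $(+,+)$, $(-,-)$ of $(\zeta_{i-2},\zeta_{i-1})$ have relative weights $1$, $1$, $p_+/(1-p_+)$, $p_-/(1-p_-)$. Insertion into (\ref{forms}) gives $\cB/\cN\to1-\Gamma_0+O(1/L)$, with
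\begin{equation}
\Gamma_0=\frac{p_-(1-p_-)(1-r^2)^2+(p_+^2+r^2p_-^2)(1-r)^2}
{2r^2p_+(1-p_+)+p_-(1-p_-)(1+r^4)+(p_+^2+r^2p_-^2)(1+r^2)} .
\end{equation}
We apply (\ref{lowav}), and let $\tau\to\infty$ and then $L\to\infty$. At every temperature, all limit points $\Gamma$ of $-\tau^{-1}\log Y$ thus obey
\begin{equation}
-\log\gamma<\Gamma\le-\log(1-\Gamma_0).
\end{equation}

As $T\to0$ with $\theta_0<2J$ we find $u=\frac12\beta\theta_0+o(1)$, $p_\pm\sim e^{-\beta(2J\mp\theta_0)}$ and $1-r\sim p_+$. Hence
\[
\Gamma_0\sim2p_+p_-+\tfrac12p_+^3\sim2e^{-4\beta J}\big[1+\tfrac14e^{-\beta(2J-3\theta_0)}\big].
\]
Since $-\log\gamma\sim2e^{-4\beta J}$, the two bounds meet:
\begin{equation}
\Gamma\sim2e^{-4\beta J}\qquad(T\to0,\ \ 0<\theta_0<\tfrac23J).
\label{binary}
\end{equation}
The terminal decay rate is asymptotically that of the pure chain, prefactor included. This range contains the values $J=1$, $\theta_0=\frac12$ used in \cite{CT}.

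\section{Beyond parallel dynamics}

The zero-field results \cite{DB,Zhizhina} concern sequential dynamics, so we also treat heat-bath updates at unit rate per site. Let $C^{\rm seq}(t)$ be the averaged connected equilibrium autocorrelation. We may replace the infinite chain by the open chain $|i|\le t^2$, with an error $O(e^{-ct^2})$ at all sites $|j|\le t$. Indeed, information is that unlikely to travel a distance of order $t^2$ in time $t$, and the influence of the ends on $\mu$ decays geometrically.

Let $\mathcal D(\Phi)$ be the Dirichlet form, which is the sum of the mean single-site conditional variances. The Efron--Stein inequality \cite{ES}, applied given each sublattice, and (\ref{rho}) give
\[
\mathcal D(\Phi)\ge\E\Var(\Phi|\text{even})+\E\Var(\Phi|\text{odd})\ge(1-\rho)\Var_\mu\Phi .
\]
So the autocorrelation is at most $e^{-(1-\rho)t}$, and the disorder average is bounded as in (\ref{sum}), with $\gamma t$ in place of $\tau'$.

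For the linear function $\Phi=f+g$ of (\ref{trial}) the first inequality is an equality. With $\lambda=\cB/\cN$ this gives
\[
\mathcal D(\Phi)\le\Var_\mu(f-\lambda g)+\Var_\mu(g-\lambda f)=(1-\lambda^2)\cN=(1-\lambda)\Var_\mu\Phi .
\]
By Jensen's inequality and the triangle inequality, the autocorrelations of the sites in $I$ sum to at least $cL^{-1}e^{-(1-\lambda)t}$ on $\mathcal G$. Under the conditions of (\ref{main}) we conclude that
\begin{equation}
\log C^{\rm seq}(t)=-(1-\gamma)t-(1+o(1))\Lambda(\gamma t).
\end{equation}

\section{Discussion}

We have obtained the long-time form of the correlation and response functions defined by the order parameter equation of \cite{CT}, with random bonds and random fields present together. The result (\ref{main}) holds at all positive temperatures and for all waiting times. When the fields have a continuous density that is positive at zero, their strength does not affect the exponential rate. The leading correction (\ref{power}) is then independent of both their strength and the temperature. Although the equations of motion do not close, the Lifshitz law of the zero-field chain survives with a computable constant. The reason is the tridiagonal form (\ref{forms}) together with the identity (\ref{ident}), through which fields act as a repulsive potential on the slowest mode.

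These statements concern disorder averages at fixed temperature, which are dominated by rare segments. At low temperature they are expected to set in only after the coarsening window of \cite{FLM}, about which they say nothing. We have not determined the subleading terms in (\ref{main}), and unbounded bonds are excluded. For binary fields we have the exact rate only in the limit (\ref{binary}). At fixed temperature it is natural to ask whether the alternating field pattern is the slowest one, and this remains open.

\begin{thebibliography}{99}
\bibitem{Glauber} R.J. Glauber, J. Math. Phys. 4 (1963) 294.
\bibitem{DV} M.D. Donsker and S.R.S. Varadhan, Comm. Pure Appl. Math. 28 (1975) 525.
\bibitem{DB} D. Dhar and M. Barma, J. Stat. Phys. 22 (1980) 259.
\bibitem{Zhizhina} E. Zhizhina, J. Stat. Phys. 98 (2000) 701.
\bibitem{SZ} H. Spohn and E. Zhizhina, J. Stat. Phys. 111 (2003) 419.
\bibitem{CT} A.C.C. Coolen and K. Takeda, \emph{Transfer operator analysis of the parallel dynamics of disordered Ising chains}, arXiv:1103.5595.
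\bibitem{NB} I. Neri and D. Boll\'e, J. Stat. Mech. (2009) P08009.
\bibitem{BDF} T. Barthel, C. De Bacco and S. Franz, Phys. Rev. E 97 (2018) 010104(R).
\bibitem{FLM} D.S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E 64 (2001) 066107.
\bibitem{HS89} R. Holley and D. Stroock, Comm. Math. Phys. 123 (1989) 85.
\bibitem{Zeg} B. Zegarlinski, J. Stat. Phys. 77 (1994) 717.
\bibitem{CP} P. Caputo and D. Parisi, \emph{Block factorization of the relative entropy via spatial mixing}, arXiv:2004.10574.
\bibitem{LSA} A. Lerose, M. Sonner and D.A. Abanin, Phys. Rev. X 11 (2021) 021040.
\bibitem{Bertini} B. Bertini, K. Klobas, V. Alba, G. Lagnese and P. Calabrese, arXiv:2203.17264.
\bibitem{Harris} T.E. Harris, Proc. Camb. Phil. Soc. 56 (1960) 13.
\bibitem{Peretto} P. Peretto, Biol. Cybern. 50 (1984) 51.
\bibitem{HS87} R. Holley and D. Stroock, J. Stat. Phys. 46 (1987) 1159.
\bibitem{CCE} E.A. Carlen and D. Cordero-Erausquin, Geom. Funct. Anal. 19 (2009) 373.
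\bibitem{LY} S.L. Lu and H.-T. Yau, Comm. Math. Phys. 156 (1993) 399.
\bibitem{FL} H.L. Frisch and S.P. Lloyd, Phys. Rev. 120 (1960) 1175.
\bibitem{FKG} C.M. Fortuin, P.W. Kasteleyn and J. Ginibre, Comm. Math. Phys. 22 (1971) 89.
\bibitem{Newman} C.M. Newman, Comm. Math. Phys. 74 (1980) 119.
\bibitem{ES} B. Efron and C. Stein, Ann. Statist. 9 (1981) 586.
\end{thebibliography}

\end{document}
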